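# Opening spectral gaps by feedback: a short proof for strictly ergodic Jacobi and CMV matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Li proved that, for Jacobi and CMV matrices over a strictly ergodic base, every gap allowed by gap labelling can be opened along a continuous path of sampling functions. Their proof uses the accessibility theorem of Avila, Bochi and Damanik and two projection lemmas. We give a direct proof that uses none of these. Its main step constructs a continuous invariant line field by a shooting argument and a maximum principle. The proof also removes the assumption that the base has a finite-dimensional factor.

## 1. Introduction

Let $\Omega$ be an infinite compact metric space. Let $T:\Omega\to\Omega$ be a strictly ergodic (minimal and uniquely ergodic) homeomorphism with invariant probability measure $\mu$. We treat two families of operators on $\ell^2(\mathbb Z)$ together, and call the sampling function $b$ in both.

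* **Jacobi case.** Fix $a\in C(\Omega,(0,\infty))$ and let $\mathcal B=C(\Omega,\mathbb R)$. For $b\in\mathcal B$ the operator is $(Ju)_n=a_nu_{n+1}+b_nu_n+a_{n-1}u_{n-1}$, where $a_n=a(T^n\omega)$ and $b_n=b(T^n\omega)$.
* **CMV case.** Let $\mathcal B=C(\Omega,\mathbb D)$, where $\mathbb D$ is the open unit disc. For $b\in\mathcal B$ the operator is the extended CMV matrix with Verblunsky coefficients $b(T^n\omega)$.

With the sup norm, $\mathcal B$ is a convex open subset of a Banach space. The spectrum $\Sigma_b$ does not depend on $\omega$. Its gaps are labelled by the rotation number recalled in Section 2. The labels lie in the range of the Schwartzman homomorphism, which is the countable group (see [ABD12, §1.1])
$$
\mathcal L=\Big\{\int g\,d\mu:\ g\in C(\Omega,\mathbb R),\ \ g\equiv h\circ T-h \ (\mathrm{mod}\ 1)\ \text{ for some } h\in C(\Omega,\mathbb R/\mathbb Z)\Big\}.
$$

**Theorem.** *Let $b_0\in\mathcal B$ and $\ell\in\mathcal L$, with $0<\ell<1$ in the Jacobi case. There is a continuous path $(b_t)_{0\le t\le1}$ in $\mathcal B$, starting at $b_0$, such that $\Sigma_{b_t}$ has an open gap with label $\ell$ for every $t>0$. Consequently, all these gaps are open for a dense $G_\delta$ set of $b\in\mathcal B$.*

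### Previous results

The known results assume in addition that $T$ has a non-periodic finite-dimensional factor, which forces $\Omega$ to be infinite.

Avila, Bochi and Damanik [ABD12], building on [ABD09], proved the Schrödinger case $a\equiv1$. Their key result [ABD12, Theorem 3] says that an $\mathrm{SL}(2,\mathbb R)$ cocycle with admissible rotation number is the endpoint of a path of uniformly hyperbolic cocycles. Its proof takes up much of that 46-page paper. It uses towers with controlled boundaries, perturbation to cocycles conjugate to rotations, a cohomological equation, and extension theorems for parametrized families.

Damanik and Li [DL, Theorems 2.1 and 2.3, Corollaries 2.2 and 2.4] obtained the Jacobi and CMV cases. They quote that theorem, and then use projection lemmas to conjugate the perturbed cocycles back to Jacobi or Szegő form. I know of no simpler earlier proof. Their separate results on analytic sampling functions are not treated here.

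Related density theorems for forced circle maps are due to Zhang [Z] and Wang and Zhang [WZ]. They also use the towers of [ABD12].

### What is new

The contribution is the proof, together with the removal of the finite-dimensional factor. The only spectral input is the classical identification of the rotation number with the integrated density of states. There are no towers, conjugacies to rotations, or projection lemmas.

The idea is as follows. At a collapsed gap, raising the energy makes a suitably normalized angle $x_n$ drift to $+\infty$, and lowering it makes $x_n$ drift to $-\infty$. We let the energy shift $c_n$ respond slowly to the angle:
$$c_{n+1}=c_n+\delta x_{n+1}.$$
This system has exactly one orbit with small $c_n$ over each base point. Uniqueness makes that orbit depend continuously on the base point, so we obtain a small continuous perturbation with a continuous invariant line field (Lemma 1). An explicit formula changes the growth rate along this field (Lemma 3), and a nonzero growth rate opens the gap (Lemma 2). A second use of Lemma 1 joins these perturbations into a path.

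Some ingredients are borrowed. The outline of reducing to rotation number zero, finding invariant directions and then adding hyperbolicity comes from [ABD12]. The drift at an unlocked parameter is used to steer orbits in [Z, WZ]. The shooting argument is the simplest case of Ważewski's principle, and the maximum principle is the usual one for second-order difference equations.

## 2. Setup

A real number $x$ represents the line through $e^{\pi ix}$ in $\mathbb C=\mathbb R^2$. For $E\in\mathbb R$ we define a transfer matrix $A_{b,E}(\omega)\in\mathrm{SL}(2,\mathbb R)$ and a lift $G_{b,E}(\omega,\cdot):\mathbb R\to\mathbb R$ of its action on lines. In the formulas, $a$ and $b$ are evaluated at $\omega$.

**Jacobi case.** Put
$$A_{b,E}=\frac1a\begin{pmatrix}0&a^2\\-1&E-b\end{pmatrix}.$$
For solutions of $Ju=Eu$, this matrix sends $(a_{n-1}u_{n-1},u_n)$ to $(a_nu_n,u_{n+1})$. It acts on slopes $s=\tan\pi x\in\mathbb R\cup\{\infty\}$ by
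$$s\mapsto (E-b-1/s)/a^2. \tag{1}$$
Let $G_{b,E}$ be the continuous lift with $G_{b,E}(\omega,0)=1/2$.

**CMV case.** Put $z=e^{2\pi iE}$ and $\zeta(u)=(1-u)/\sqrt{1-|u|^2}$ for $u\in\mathbb D$. Note that $\operatorname{Re}\zeta>0$. The normalized Szegő matrix
$$\frac{e^{-\pi iE}}{\sqrt{1-|b|^2}}\begin{pmatrix}z&-\bar b\\-bz&1\end{pmatrix}$$
preserves the real plane of vectors $(\xi,\bar\xi)$. Let $A_{b,E}$ be its action on $\xi\in\mathbb C$. The action and its lift are
$$
\begin{aligned}
A_{b,E}\,e^{\pi ix}&=e^{\pi i(x+E)}\,\zeta\big(\bar b\,e^{-2\pi i(x+E)}\big),\\
G_{b,E}(\omega,x)&=x+E+\tfrac1\pi\operatorname{Arg}\zeta\big(\bar b\,e^{-2\pi i(x+E)}\big).
\end{aligned}\tag{2}
$$

In both cases $G$ has the following properties.

* **(G1)** It is jointly continuous, strictly increasing in $x$, and nondecreasing in $E$. Also $G_{b,E}(\omega,x+1)=G_{b,E}(\omega,x)+1$.
* **(G2)** The value $G_{b,E_2}(T\omega,G_{b,E_1}(\omega,x))$ strictly increases when both $E_1$ and $E_2$ are increased.
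* **(G3)** Given $b_*\in\mathcal B$ and $\sigma>0$, every $b$ near $b_*$ satisfies $G_{b_*,E-\sigma}\le G_{b,E}\le G_{b_*,E+\sigma}$ for all $E$.

Property (G1) is clear. In the Jacobi case, (1) is strictly increasing in $E$ unless $s=0$, and $s=0$ is followed by $s=\infty$. This gives (G2). Property (G3) holds because $E$ and $b$ enter only through $E-b$. In the CMV case, both follow from $G_{b,E}(\omega,x)=G_{b,0}(\omega,x+E)$, strict monotonicity in $x$, and compactness.

**The classical input.** Write $G^n$ for the $n$-fold composition along the orbit of $\omega$. The limit
$$k_b(E)=\lim_{n\to\infty}\frac{G^n_{b,E}(\omega,x)-x}{n}$$
exists uniformly in $(\omega,x)$, is independent of $(\omega,x)$, and is continuous in $E$ [H, §5]. Its increments give the density of states measure, whose support is $\Sigma_b$. More precisely:

* In the Jacobi case, $k_b:\mathbb R\to[0,1]$ is the integrated density of states [DS, DFZ].
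* In the CMV case, $k_b(E+1)=k_b(E)+1$. For $E\le E'<E+1$, the difference $k_b(E')-k_b(E)$ is the density of states of the arc from $e^{2\pi iE}$ to $e^{2\pi iE'}$. See [GJ] and [S, §§8.3, 10.5], combined as in the proof of [DEF, Theorem 4.2].

The label of a gap is the value of $k_b$ on it. In the CMV case this is the quantity $2\rho$ of [DL]. A different choice of lift shifts it by an element of $\mathcal L$, which does not affect the theorem.

Thus the gap with label $\ell$ is open exactly for $b$ in
$$U=\{b\in\mathcal B:\ k_b^{-1}(\ell)\text{ is an interval of positive length}\}.$$
For $b\notin U$, the set $k_b^{-1}(\ell)$ is a single point. By (G3), $k_{b_*}(E-\sigma)\le k_b(E)\le k_{b_*}(E+\sigma)$ for $b$ near $b_*$, so $U$ is open.

If $b_0\in U$, the constant path proves the theorem. **From now on, assume $k_{b_0}^{-1}(\ell)=\{E_0\}$, and keep $E_0$ fixed.**

**Subtracting the label.** Choose $g,h$ as in the definition of $\mathcal L$, with $\int g\,d\mu=\ell$. For $c\in\mathbb R$ put
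$$f_b(\omega,x,c)=G_{b,E_0+c}(\omega,x+\hat h)-\hat h-g(\omega),$$
where $\hat h\in\mathbb R$ is any representative of $h(\omega)$. The choice of $\hat h$ does not matter. So $f$ is continuous and inherits (G1)–(G3), with $c$ in place of $E$.

The number $\hat h+\sum_{j=0}^{n-1}g(T^j\omega)$ represents $h(T^n\omega)$. Adding it to the $n$-th point of an orbit of $f$ therefore gives an orbit of $G$. By unique ergodicity, for constant $c$ the orbits $x_{n+1}=f_b(T^n\omega,x_n,c)$ satisfy
$$\frac{x_n-x_0}{n}\longrightarrow k_b(E_0+c)-\ell\quad\text{uniformly in }(\omega,x_0). \tag{3}$$

Now allow $c\in C(\Omega,\mathbb R)$. A **section** for $(b,c)$ is a function $\varphi\in C(\Omega,\mathbb R)$ such that
$$\varphi(T\omega)=f_b(\omega,\varphi(\omega),c(\omega))\quad\text{for all }\omega.$$
The unit vectors $e(\omega)=\pm e^{\pi i(\varphi+h)(\omega)}$ then span a continuous line field, invariant under $A(\omega)=A_{b,E_0+c(\omega)}(\omega)$. The **exponent** of the section is
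$$\lambda=\int\log|A(\omega)e(\omega)|\,d\mu(\omega).$$
By unique ergodicity, $\frac1n\log|A^n(\omega)e(\omega)|\to\lambda$ uniformly, where $A^n(\omega)=A(T^{n-1}\omega)\cdots A(\omega)$.

## 3. Sections from feedback

**Lemma 1.** *Suppose $k_{b_*}^{-1}(\ell)=\{E_0\}$, and let $\varepsilon>0$. There is a ball $D$ about $b_*$ with the following property. For each compact $P\subset D\times C(\Omega,\mathbb R)$ there is $\delta_0>0$ such that, for $(b,\theta)\in P$ and $0<\delta\le\delta_0$, exactly one pair $(\varphi,c)$ of continuous functions satisfies*
$$\varphi\text{ is a section for }(b,c),\qquad c-c\circ T^{-1}=\delta(\varphi-\theta),\qquad\|c\|\le\varepsilon. \tag{4}$$
*This pair depends continuously on $(b,\theta,\delta)$.*

*Proof.* Choose $D$ by (G3) with $\sigma=\varepsilon/2$. In the coordinate $y=x-\theta(\omega)$, define a map $\Phi$ of $\Omega\times\mathbb R^2$ by
$$
\begin{aligned}
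\omega_{n+1}&=T\omega_n,\\
y_{n+1}&=f_b\big(\omega_n,\,y_n+\theta(\omega_n),\,c_n\big)-\theta(\omega_{n+1}),\\
c_{n+1}&=c_n+\delta y_{n+1}.
\end{aligned}
$$
This is a homeomorphism, since one can solve for $\omega_n$, then $c_n$, then $y_n$. By (G1) it preserves the coordinatewise order on $(y,c)$.

Let $\Lambda$ be the set of points whose full orbit satisfies $|c_n|\le\varepsilon$. Such orbits have $|y_n|\le2\varepsilon/\delta$, so $\Lambda$ is compact and invariant. We show that it is a graph over $\Omega$.

*Step 1: two escape regions.* Let
$$Q^+=\{y\ge0,\ c\ge\varepsilon\},\qquad Q^-=\{y\le0,\ c\le-\varepsilon\}.$$
Consider an orbit with $(y_0,c_0)=(0,\varepsilon)$. Suppose first that $\delta=0$. By the choice of $D$, (3), and $k_{b_*}(E_0+\varepsilon/2)>\ell$, we have $y_n\to+\infty$ uniformly on $P\times\Omega$. So there is $N$ such that
$$y_n>0\quad\text{and}\quad y_1+\dots+y_n>0\qquad(N\le n<2N).$$
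By compactness of $P\times\Omega$, these finitely many inequalities persist for $0<\delta\le\delta_0$ if $\delta_0$ is small. The second one then says that $c_n>\varepsilon$.

Since $\Phi$ preserves order, $\Phi^n(Q^+)\subset\operatorname{int}Q^+$ for $N\le n<2N$. Every $n\ge N$ is a sum of such integers. The same argument applies to $Q^-$, so we may arrange that
$$\Phi^n(Q^\pm)\subset\operatorname{int}Q^\pm\qquad\text{for all } n\ge N. \tag{5}$$

*Step 2: existence.* Fix $\omega$. Let $I^\pm$ be the set of $c_0\in[-\varepsilon,\varepsilon]$ for which the forward orbit of $(\omega,0,c_0)$ meets $\operatorname{int}Q^\pm$. Both sets are relatively open. By (5) they are disjoint, and $\pm\varepsilon\in I^\pm$. As the interval is connected, some $c_0$ lies in neither.

Its orbit satisfies $|c_n|\le\varepsilon$ for all $n\ge0$. Indeed, at a first time with $c_n>\varepsilon$ we would have $\delta y_n=c_n-c_{n-1}>0$, so the orbit would be in $\operatorname{int}Q^+$. The case $c_n<-\varepsilon$ is symmetric.

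This forward orbit is therefore bounded, and its limit points lie in $\Lambda$. So $\Lambda$ is nonempty. By minimality, it projects onto $\Omega$.

*Step 3: uniqueness.* Let $m$ be the maximum of $c-c'$ over all pairs $(\omega,y,c),(\omega,y',c')\in\Lambda$. Suppose $m>0$, and consider two orbits attaining it at time $0$. Then
$$\delta(y_0-y_0')=m-(c_{-1}-c'_{-1})\ge0.$$
Since $\Phi$ preserves order, $y_n\ge y_n'$ for all $n\ge0$. Hence $c_n-c_n'$ is nondecreasing for $n\ge0$. By maximality it is constantly $m$, so $y_n=y_n'$ for $n\ge1$. But $y_0\ge y_0'$, $c_0>c_0'$ and $c_1>c_1'$ give $y_2>y_2'$ by (G2), a contradiction.

Thus $m=0$. Two orbits in $\Lambda$ over the same base point have the same $c_n$, and hence the same $y_n=(c_n-c_{n-1})/\delta$.

*Step 4: continuity.* A function with compact graph is continuous. So $\Lambda$ is the graph of a continuous pair $(\varphi-\theta,c)$, and its invariance gives (4). Conversely, any solution of (4) gives a graph contained in $\Lambda$.

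For $0<\delta_1<\delta_0$, the sets $\Lambda$ together form a compact graph over $P\times[\delta_1,\delta_0]\times\Omega$. This gives joint continuity, and hence continuous dependence in the sup norm. ∎

## 4. A nonzero exponent opens the gap

Let $V$ be the set of $b\in\mathcal B$ such that $(b,0)$ has a section with nonzero exponent. The next lemma collects standard facts about triangular cocycles.

**Lemma 2.**

*(a) If $b\in V$, then $(b,0)$ has a section with positive exponent, and $b\in U$.*

*(b) Suppose $(b_*,0)$ has a section with exponent $0$, and let $\eta>0$. If $\|b-b_*\|$ and $\|c\|$ are small enough, then every section for $(b,c)$ has exponent in $(-\eta,\eta)$.*

*Proof.* Let $\varphi$ be a section with exponent $\lambda$. In the orthonormal frames $\pm(e,e^\perp)$, the cocycle is
$$\pm\begin{pmatrix}R&q\\0&1/R\end{pmatrix},$$
with $R>0$ and $q$ continuous. A product of $n$ consecutive values of $R$ along an orbit is $e^{\lambda n+o(n)}$, uniformly.

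(a) Suppose $\lambda<0$. The series
$$Y=\sum_{n\ge1}\big((Rq)\circ T^{-n}\big)\prod_{j=1}^{n-1}R^2\circ T^{-j}$$
converges uniformly and satisfies $Y\circ T=R^2Y+Rq$. So the cocycle sends $Ye+e^\perp$ at $\omega$ to $\pm1/R(\omega)$ times the corresponding vector at $T\omega$. This invariant line field is transverse to $e$, so it is represented by $\psi+h$ for a continuous $\psi$ with $\varphi<\psi<\varphi+1$. As $f_b(\cdot,\cdot,0)$ preserves this strip, $\psi$ is a section. Its exponent is $-\lambda>0$.

We may therefore assume $\lambda>0$. The $x$-derivative of $f_b(\omega,x,0)$ at $\varphi(\omega)$ is $R(\omega)^{-2}$. Hence some iterate has derivative less than $1/2$ all along the graph of $\varphi$. It maps a thin closed strip about the graph into the interior of that strip. This persists when $0$ is replaced by a small constant $c$. There are then bounded forward orbits, and (3) gives $k_b(E_0+c)=\ell$ for all small $c$. So $b\in U$.

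(b) When $\lambda=0$, multiplying the triangular matrices gives $\|A^n\|\le K_\sigma\,ne^{\sigma n}$ for every $\sigma>0$. Choose $n$ with $\sup_\omega\|A^n(\omega)\|<e^{\eta n}$. This inequality persists for $(b,c)$ near $(b_*,0)$. The exponent of any section is $\frac1n\int\log|A^ne|\,d\mu$, and $\|(A^n)^{-1}\|=\|A^n\|$. The claim follows. ∎

## 5. Changing the exponent

In the Jacobi case, call $b$ **regular** if there is $\omega$ with $b(\omega)\ne E_0$ and $b(T\omega)\ne E_0$. In the CMV case, call every $b$ regular.

**Lemma 3.** *Let $b_*$ be regular. There are $r,C>0$ and a continuous map $S(b,c,\varphi,\eta)\in\mathcal B$, defined whenever $\|b-b_*\|,\|c\|,|\eta|<r$ and $\varphi$ is a section for $(b,c)$, with these properties:*

1. *$\|S(b,c,\varphi,\eta)-b\|\le C(\|c\|+|\eta|)$.*
2. *If $\varphi$ has exponent $\lambda$, then $(S(b,c,\varphi,\eta),0)$ has a section with exponent $\lambda+\eta$.*

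*Proof in the CMV case.* Direct substitution shows that $\zeta$ is a diffeomorphism from $\mathbb D$ onto the right half-plane, with inverse $\zeta\mapsto(1-\zeta^2)/(1+|\zeta|^2)$. With $x=\varphi+h$, define $S=b'$ pointwise by
$$\zeta\big(\overline{b'}\,e^{-2\pi i(x+E_0)}\big)=e^{\eta+\pi ic}\,\zeta\big(\bar b\,e^{-2\pi i(x+E_0+c)}\big).$$
For small $r$, the right side stays in a compact subset of the half-plane. So $b'$ is a smooth function of $(b,x\bmod1,c,\eta)$, and it equals $b$ when $c=\eta=0$. This gives continuity and property 1.

Taking arguments and using (2) gives $G_{b',E_0}(\omega,x)=G_{b,E_0+c}(\omega,x)$. So $\varphi$ is a section for $(b',0)$. Taking moduli shows that its exponent is now $\lambda+\eta$.

*Proof in the Jacobi case.* The pairs $(b,c)$ and $(b-c,0)$ have the same matrices and lifts, so we may assume $c=0$. Let $s=\tan\pi(\varphi+h)$. By (1), invariance of the line field means
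$$a^2\,(s\circ T)=E_0-b-1/s. \tag{6}$$
Put
$$w=\frac{s^2}{(1+s^2)^2}=\frac14\sin^2 2\pi(\varphi+h).$$
This function vanishes exactly where $s\in\{0,\infty\}$, and both $ws$ and $w/s$ extend continuously by zero to those points. For $|\tau|\le1$ define
$$s^\tau=e^{\tau w}s,\qquad b^\tau=b-a^2\,\big[(e^{\tau w}-1)s\big]\circ T-\frac{e^{-\tau w}-1}{s}.$$
Then $b^\tau\in\mathcal B$ depends continuously on $(b,\varphi,\tau)$, and $\|b^\tau-b\|\le C'|\tau|$ with $C'$ depending only on $a$.

The pair $(b^\tau,s^\tau)$ satisfies (6). Where $s\ne0$ this is direct substitution, and where $s=0$ both sides are $\infty$. Lift the homotopy $s^\tau$ to $\varphi^\tau$, so that $\varphi^0=\varphi$ and $s^\tau=\tan\pi(\varphi^\tau+h)$. The difference $\varphi^\tau(T\omega)-f_{b^\tau}(\omega,\varphi^\tau(\omega),0)$ is an integer, is continuous in $\tau$, and vanishes at $\tau=0$. So $\varphi^\tau$ is a section for $(b^\tau,0)$.

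To find its exponent, take a nonzero solution of $Ju=E_0u$ with slopes $u_n/(a_{n-1}u_{n-1})=s(T^n\omega)$. Put
$$u_n^\tau=u_n\exp\Big(\tau\sum_{j=1}^nw(T^j\omega)\Big)\qquad(n\ge0).$$
For $n\ge1$ this sequence has slopes $s^\tau(T^n\omega)$, and it solves the equation for $b^\tau$ at site $n$. If $u_n\ne0$, that equation divided by $u^\tau_n$ is (6). If $u_n=0$, then $w(T^n\omega)=w(T^{n+1}\omega)=0$, so $u_{n-1}$ and $u_{n+1}$ are multiplied by the same factor and the equation persists. Hence the exponent of $\varphi^\tau$ is
$$\lambda+\tau\int w\,d\mu.$$

It remains to bound $\int w\,d\mu$ from below. Take $\omega_*$ with $b_*(\omega_*)\ne E_0$ and $b_*(T\omega_*)\ne E_0$. Follow any slope $s_0$ for two steps from $\omega_*$ under $A_{b_*,E_0}$. At each of these steps, $0$ goes to $\infty$, and $\infty$ goes to $(E_0-b_*)/a^2\notin\{0,\infty\}$. So the three slopes $s_0,s_1,s_2$ cannot all lie in $\{0,\infty\}$.

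By compactness of the projective line, there are $\kappa>0$ and a neighbourhood $O$ of $\omega_*$ such that
$$w+w\circ T+w\circ T^2\ge\kappa\quad\text{on }O$$
for all $b$ near $b_*$ and all sections for $(b,0)$. Minimality gives $\mu(O)>0$, so $\int w\,d\mu\ge\kappa\mu(O)/3>0$. For small $r$ we can now take $S=b^\tau$ with $\tau=\eta/\int w\,d\mu$. ∎

## 6. Proof of the theorem

Components of open subsets of $\mathcal B$ are path-connected. We first show that nearby ways of opening the gap can be joined to each other.

**Lemma 4.** *Suppose $b_*$ is regular and $(b_*,0)$ has a section. Then $b_*\in\overline V$. Moreover, for each open $B\ni b_*$ there is a ball $D$ about $b_*$ such that $V\cap D$ lies in a single component of $U\cap B$.*

*Proof.* Let the section be $\varphi$, with exponent $\lambda$. Then $S(b_*,0,\varphi,\eta)\in V$ for all small $\eta\ne-\lambda$, so $b_*\in\overline V$.

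If $b_*\in U$, take any ball $D\subset U\cap B$ about $b_*$. Otherwise $\lambda=0$ by Lemma 2(a), and $k_{b_*}^{-1}(\ell)=\{E_0\}$ by (3). Make the following choices in order.

* By Lemma 3, choose $\eta>0$ so that $S$ is defined and takes values in $B$ whenever $\|b-b_*\|\le\eta$, $\|c\|\le\eta$, and its last argument lies in $[0,\eta]$.
* By Lemma 2(b), choose $0<\varepsilon\le\eta$ so that all sections for $(b,c)$ have exponent greater than $-\eta$ whenever $\|b-b_*\|,\|c\|\le\varepsilon$.
* Take the ball $D$ of Lemma 1 for this $\varepsilon$, and shrink it to have radius at most $\varepsilon$.

Let $\beta_0,\beta_1\in V\cap D$. By Lemma 2(a), each $(\beta_i,0)$ has a section $\theta_i$ with positive exponent. Apply Lemma 1, with one fixed small $\delta$, to the segment
$$(\beta_t,\theta_t)=(1-t)(\beta_0,\theta_0)+t(\beta_1,\theta_1),\qquad 0\le t\le1.$$
We get a continuous family $(\varphi_t,c_t)$. For $i=0,1$, the pair $(\theta_i,0)$ solves (4), so $(\varphi_i,c_i)=(\theta_i,0)$ by uniqueness.

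The path $t\mapsto S(\beta_t,c_t,\varphi_t,\eta)$ lies in $V\cap B$, because each of its points has a section with positive exponent. For the same reason, so do the paths $\eta'\mapsto S(\beta_i,0,\theta_i,\eta')$, $0\le\eta'\le\eta$, which join $\beta_0$ and $\beta_1$ to its endpoints. Since $V\subset U$, the lemma follows. ∎

### A path with sections

We construct a continuous path $\gamma$ with $\gamma(0)=b_0$ such that Lemma 4 applies to $\gamma(\delta)$ for all small $\delta>0$.

Fix $M>\sup\{|f_{b_0}(\omega,x,c)-x|:\ \omega\in\Omega,\ x\in\mathbb R,\ |c|\le1\}$ and a point $\omega_*$. Its orbit is infinite, so we can choose $\theta\in C(\Omega,\mathbb R)$ with
$$\theta(T^n\omega_*)=-Mn\qquad(0\le n\le5).$$
This choice serves only to ensure regularity in the Jacobi case.

Lemma 1, with $b_*=b_0$, $\varepsilon=1$ and $P=\{(b_0,\theta)\}$, gives a continuous family $(\varphi_\delta,c_\delta)$ for small $\delta>0$. Applying the lemma with smaller $\varepsilon$ and using uniqueness shows that $\|c_\delta\|\to0$ as $\delta\to0$. Put $\gamma(0)=b_0$ and, for small $\delta>0$,
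$$
\gamma(\delta)=\begin{cases}b_0-c_\delta&\text{in the Jacobi case},\\ S(b_0,c_\delta,\varphi_\delta,0)&\text{in the CMV case}.\end{cases}
$$
Then $\gamma$ is continuous, and $(\gamma(\delta),0)$ has a section for $\delta>0$.

We check regularity in the Jacobi case. Write $d_n=c_\delta(T^n\omega_*)$. By (4), for $1\le n\le4$,
$$d_{n+1}-2d_n+d_{n-1}=\delta\big(\varphi_\delta(T^{n+1}\omega_*)-\varphi_\delta(T^n\omega_*)+M\big)>0.$$
So the sequence $d_0,\dots,d_5$ is strictly convex and has at most two zeros. For small $\delta$, the function $\gamma(\delta)-E_0$ is nonzero at those of the six points $T^n\omega_*$ where $b_0\ne E_0$. At the others it equals $-d_n$. It therefore vanishes at no more than two of the six points. One of the index pairs $(0,1),(2,3),(4,5)$ contains no zero, so $\gamma(\delta)$ is regular.

### A path with open gap

Let $B_n$ be the open ball of radius $1/n$ about $b_0$ in $\mathcal B$. Choose a small $\delta_n>0$ with $\gamma([0,\delta_n])\subset B_n$.

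By Lemma 4, for each $\delta\in(0,\delta_n]$ exactly one component of $U\cap B_n$ contains all points of $V$ sufficiently near $\gamma(\delta)$. Nearby points of $\gamma$ also lie in $\overline V$, so this component is locally constant in $\delta$. It is therefore the same for all $\delta\in(0,\delta_n]$. Call it $C_n$.

For small $\delta$, both $C_n$ and $C_{n+1}$ contain the points of $V$ near $\gamma(\delta)$. So they intersect. As $C_{n+1}$ is a connected subset of $U\cap B_n$, we have $C_{n+1}\subset C_n$.

Choose $b_{1/n}\in C_n$ for each $n\ge1$. On $[1/(n+1),1/n]$, let $t\mapsto b_t$ be a path in $C_n$ from $b_{1/(n+1)}$ to $b_{1/n}$. Then $b_t\in U$ for all $t\in(0,1]$. Since $C_n\subset B_n$, we have $b_t\to b_0$ as $t\to0$. This is the required path.

Finally, $b_0$ was arbitrary, so $U$ is open and dense for each label $\ell$. There are countably many labels, and Baire's theorem gives the last assertion of the theorem. ∎
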